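\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}{Question}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\def\F{\mathbb{F}}
\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\Q{\mathbb{Q}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\eps{\varepsilon}
\def\x{\mathbf{x}}
\def\y{\mathbf{y}}
\def\fa{\mathfrak{a}}
\def\fb{\mathfrak{b}}
\def\fj{\mathfrak{j}}
\def\fm{\mathfrak{m}}
\def\fn{\mathfrak{n}}
\newcommand\FS{\operatorname{FS}}
\numberwithin{equation}{section}

\title{Monochromatic sums and products in finite rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

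\begin{abstract}
We determine the families of finite commutative rings in which every colouring with boundedly many colours makes a positive proportion of the quadruples $(x,y,x+y,xy)$ monochromatic. In these families the same holds for all subset sums and products of $k$ elements. The rings $\Z/N\Z$ qualify exactly when $\phi(N)/N$ is bounded below, and the rings $\F_p[t_1,\dots,t_d]/(t_1,\dots,t_d)^n$, $n\geq1$, qualify exactly when $d\leq2$.
\end{abstract}

\maketitle

\section{Introduction and notation}

Hindman \cite{hindman79} asked whether every finite colouring of $\N$ contains a monochromatic quadruple $x,y,x+y,xy$, and more generally $k$ numbers whose non-empty subset sums and products all share a colour. Moreira \cite{moreira} found the triple $x,x+y,xy$. Over $\Q$ the quadruple was found by Bowen and Sabok \cite{bs} and the general pattern by Alweiss \cite{alweiss}, and a proof over $\N$ has recently been announced \cite{openai}.

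These are existence theorems. The pattern is preserved by neither translations nor dilations, so the usual averaging arguments do not turn them into counts. Building on work of Shkredov \cite{shkredov}, Green and Sanders \cite[Theorem 1.2]{gs} obtained a count in prime fields.

\begin{theorem}[Green--Sanders]\label{gs}
For each $r$ there is $c_r>0$ such that, for all primes $p$, any $r$-colouring of $\F_p$ has at least $c_rp^2$ monochromatic quadruples $(x,y,x+y,xy)$.
\end{theorem}

Kousek \cite{kousek} gave a conditional extension to all finite fields. The shorter pattern $x+y,xy$ was studied in finite fields by Cilleruelo \cite{cilleruelo} and in finite valuation rings by Pham and Vinh \cite{pv}. This leaves the following question. (All our rings are commutative with identity.)

\begin{question}\label{q}
Which finite rings can take the place of $\F_p$ in Theorem \ref{gs}?
\end{question}

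We answer this completely, for any number of variables. Given a colouring of a ring $R$, call $\x\in R^k$ \emph{monochromatic} if the elements $\sum_{i\in S}x_i$ and $\prod_{i\in S}x_i$, for $\emptyset\neq S\subset[k]$, all have one colour. For finite $R$, let $m_{r,k}(R)$ be the least proportion of monochromatic tuples in an $r$-colouring of $R$. Theorem \ref{gs} says that $\inf_p m_{r,2}(\F_p)>0$.

Two features of $R$ matter. The first is the density of units, $\delta(R):=|R^\times|/|R|$. For the second, recall that $R$ is a product of local rings, and let $R_{\leq L}$ be the product of those local factors whose residue field has at most $L$ elements.

\begin{definition}
A family $\mathcal R$ of finite rings is \emph{planar} if for all $L$ and $\eps>0$ there is $K$ such that, for each $R\in\mathcal R$, two independent uniform elements of $R_{\leq L}$ generate an ideal of index at most $K$ with probability at least $1-\eps$.
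\end{definition}

\begin{theorem}\label{main}
Let $\mathcal R$ be a family of finite rings.
\begin{enumerate}
\item[(i)] If $\mathcal R$ is planar then for all $r,k\geq2$ there are $c=c(\mathcal R,r,k)>0$ and $C=C(r,k)$ such that $m_{r,k}(R)\geq c\,\delta(R)^C$ for every $R\in\mathcal R$.
\item[(ii)] For every finite ring $R$ and all $r,k\geq2$ we have $m_{r,k}(R)\leq2\,\delta(R)^{1/100}$.
\item[(iii)] If $\mathcal R$ is not planar then $\inf_{R\in\mathcal R}m_{r,2}(R)=0$ for some $r$.
\end{enumerate}
Consequently the following are equivalent: $\inf_{\mathcal R}m_{r,2}>0$ for all $r$; $\inf_{\mathcal R}m_{r,k}>0$ for all $r$ and $k$; $\mathcal R$ is planar and $\inf_{\mathcal R}\delta>0$.
\end{theorem}

The finite fields form a planar family, so this contains Theorem \ref{gs}. The next corollary explains the word ``planar''.

\begin{corollary}\label{dim}
Let $\mathcal O$ be a finitely generated ring. The conclusion of Theorem \ref{main}\textup{(i)} holds for the family of finite quotients of $\mathcal O$ if and only if $\mathcal O$ has Krull dimension at most $2$. In particular, for $r,k\geq2$ and every $N$,
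\[
c_{r,k}\Big(\frac{\phi(N)}{N}\Big)^{C_{r,k}}\leq m_{r,k}(\Z/N\Z)\leq2\Big(\frac{\phi(N)}{N}\Big)^{1/100}.
\]
\end{corollary}

The hardest case is dimension two, typified by $\F_2[s,t]/(s,t)^n$. The combinatorial arguments of \cite{alweiss,bs} divide by the variables, so in a ring they need each new variable to be a multiple of earlier ones. A colouring can force all the variables to be non-units, and in this ring the multiples of a non-unit have density at most $2^{-n}$. We have to pass from this sparse set of configurations to a dense one. That part of the proof uses ultraproducts and gives no explicit value of $c$. We also do not determine the best exponent $C$.

In \S\ref{sec2} we set up the ultraproduct language, and in \S\ref{sec3} we show that the sums in our pattern are controlled by Gowers norms. In \S\ref{sec4} we deduce Theorem \ref{main}(i) from three lemmas, which are proved in \S\ref{sec5} and \S\ref{sec6}. Parts (ii) and (iii) and Corollary \ref{dim} are proved in \S\ref{sec7}.

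\emph{Notation.} We put $[n]:=\{1,\dots,n\}$. For a tuple $\y$ and an index set $I$ we write $y_I:=\prod_{i\in I}y_i$ and $y_I^+:=\sum_{i\in I}y_i$, with $y_\emptyset=1$, and $\FS(\y):=\{y_I^+:I\neq\emptyset\}$. The relation $I<K$ means that every element of $I$ is less than every element of $K$. The ideal generated by $a$ and $b$ is $(a,b)$. Averages $\E$ are uniform unless a distribution is specified. Functions are real-valued, and for $f$ on an abelian group $G$ and $h\in G^s$ we put $\Delta_hf(x):=\prod_{\omega\in\{0,1\}^s}f(x+\omega\cdot h)$.

\section{Limit rings and related concepts}\label{sec2}

Let $R$ be an ultraproduct of finite rings $R_i$. Sets, functions, ideals and random variables are \emph{internal} if they are ultralimits of the corresponding objects for the $R_i$. Facts about finite rings apply to internal objects by \L o\'s's theorem. Internal averages and probabilities are hyperreal, and $a\approx b$ means that $a-b$ is infinitesimal. Other constants are standard unless we say otherwise.

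We write $\mu$ for Loeb measure on $R^n$, and ``almost every'' always refers to Loeb measure. We use two standard facts. A bounded measurable function, or a measurable finite colouring, agrees almost everywhere with (the standard part of) an internal one. A bounded non-negative internal function has infinitesimal average if and only if it is infinitesimal almost everywhere.

Let $U:=R^\times$, and let $J$ be the ultraproduct of the Jacobson radicals of the $R_i$. An ideal is \emph{open} if it is internal and has finite index.

\begin{definition}
We call $R$ a \emph{planar limit ring} if $J$ is open and the ideal $(x,y)$ is open for almost every pair $x,y\in R$.
\end{definition}

If $\mathcal R$ is planar and $L$ is fixed, then any ultraproduct of rings $R_{\leq L}$ with $R\in\mathcal R$ is a planar limit ring. The second condition is immediate. For the first, the maximal ideals of $R_{\leq L}$ contain both $x$ and $y$ independently of one another, each with probability at least $L^{-2}$. If $j$ of them do so then $(x,y)$ has index at least $2^j$. Planarity therefore bounds the number of maximal ideals, and hence the index of the radical.

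Let $R$ be a planar limit ring for the rest of this section and the next. Then $\mu(U)>0$, because $1+J\subset U$. If $\fa=(x,y)$ is open then so are all its powers, since $\fa^j/\fa^{j+1}$ is a finitely generated module over the finite ring $R/\fa$. As $J$ has positive measure it contains such an $\fa$, so every power $J^m$ is open. Conversely, every open ideal contains a power of $J$. Finally, from $|R/(aa',b)|\leq|R/(a,b)|\,|R/(a',b)|$ we get
\begin{equation}\label{coprime}
(a,b)\text{ and }(a',b)\text{ open}\quad\Longrightarrow\quad(aa',b)\text{ open}.
\end{equation}

\begin{definition}
An internal random element $X$ of $R^n$ is \emph{non-singular} if for every $\eps>0$ there is $C$ such that $\P(X\in E)\leq\eps+C|E|/|R|^n$ for all internal $E\subset R^n$.
\end{definition}

Equivalently, the law of $X$ has bounded density after an arbitrarily small mass is discarded. Hence a tuple of independent non-singular variables is non-singular.

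\begin{lemma}\label{nonsing}
Let $y_1,\dots,y_n,s$ be independent and uniform in $R$, and let $\emptyset\neq I\subset[n]$.
\begin{enumerate}
\item[(i)] The product $y_I$ is non-singular.
\item[(ii)] If $b,v$ are internal random elements of $R$, jointly independent of the pair $y_I,s$, then $y_I(1+bs)+v$ is non-singular.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By induction it is enough to treat a product $xy$ of two independent uniform elements. Take $u\in1+J$ and $\beta,\gamma\in J$ uniformly and independently. The pair $u(x+\beta y),\ \gamma x+y$ is again uniform in $R^2$, and its product is
\[
u\gamma\,x^2+u(1+\beta\gamma)\,xy+u\beta\,y^2.
\]
The map $(u,\beta,\gamma)\mapsto(a_1,a_2,a_3):=(u\gamma,\,u(1+\beta\gamma),\,u\beta)$ is injective. Indeed $u+a_1a_3/u=a_2$, and two solutions $u,u'$ of this equation satisfy $(u-u')(1-a_1a_3/uu')=0$, where the second factor is a unit. By counting, the map is a bijection onto $J\times(1+J)\times J$.

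So, given $x$ and $y$, the new product is uniform on a coset of $J\fa^2$, where $\fa=(x,y)$. It follows that
\[
\P(xy\in E)\leq\P\big(|R/J\fa^2|>C\big)+C|E|/|R|.
\]
Almost surely $\fa^2$ is open, and $\fa^2/J\fa^2$ has three generators over the finite ring $R/J$. Thus $J\fa^2$ is almost surely open, and the first term is at most $\eps$ for large $C$.

(ii) Condition on $b$ and $v$. Split $R$ internally as $R'\times R''$ so that $b$ is a unit in $R'$ and lies in the radical in $R''$. The first coordinate of $1+bs$ is uniform and the second is a unit. The law of $y_I$ is invariant under multiplication by units, so $y_I(1+bs)$ has the law of $y_Is$ conditioned on the second coordinate of $s$ being a unit. Therefore
\[
\P\big(y_I(1+bs)+v\in E\big)\leq\frac{|R|}{|U|}\,\P(y_Is\in E-v),
\]
and (i) bounds this uniformly in $b$ and $v$.
\end{proof}

\emph{The structured factor.} Call a function on $R$ \emph{basic} if it has the form
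\[
F(x)=\E_{h\in R^m}\prod_{j=1}^l f_j(h+x\mathbf c_j),
\]
with $\mathbf c_j\in\Z^m$ and internal $f_j:R^m\to[-1,1]$. Let $\mathcal Z$ be the $\sigma$-algebra generated by the standard parts of basic functions. Products of basic functions are basic, so their linear span is a unital algebra, and hence is dense in $L^1(\mathcal Z)$. Composing with polynomials, we see that the indicator of a set in $\mathcal Z$ is an $L^1$-limit of elements of this span which are bounded by $2$ everywhere.

\section{Counting sums and products}\label{sec3}

Given internal functions $f_S,g_S:R\to[-1,1]$ indexed by subsets of $[k]$, put
\[
T(f,g):=\E_{\x\in R^k}\prod_{|S|\geq2}f_S(x_S^+)\prod_{|S|\geq1}g_S(x_S).
\]
The purpose of this section is to prove the following.

\begin{proposition}\label{gvn}
If $\E(f_{S_0}\mid\mathcal Z)=0$ for some $S_0$ with $|S_0|\geq2$, then $T(f,g)\approx0$.
\end{proposition}

\emph{Box norms.} Suppose that finite abelian groups $G_1,\dots,G_m$ have commuting actions on a finite set $X$, and that $g_j:X\to[-1,1]$ is $G_j$-invariant. Then $m$ applications of the Cauchy--Schwarz inequality give, for any function $\Phi$ on $X$,
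\begin{equation}\label{box}
\Big|\E_{x\in X}\Phi(x)\prod_jg_j(x)\Big|^{2^m}\leq\E_{u_j\in G_j}\E_{x\in X}\prod_{\omega\in\{0,1\}^m}\Phi(u^\omega x),\qquad u^\omega:=\prod_ju_j^{\omega_j}.
\end{equation}
For internal ideals $H_1,\dots,H_s$ with $s\geq1$ we write
\[
\langle f;H_1,\dots,H_s\rangle:=\E_{x\in R}\E_{h\in H_1\times\dots\times H_s}\Delta_hf(x).
\]
This is non-negative and symmetric in the $H_i$. We abbreviate $s$ copies of $H$ to $H^{(s)}$, so that $\langle f;R^{(s)}\rangle$ is the $2^s$th power of the Gowers $U^s$-norm. We have $\langle f;H^{(s)}\rangle=\E_xf(x)\mathcal D_H(x)$, where
\[
\mathcal D_H(x):=\E_{h\in H^s}\prod_{\omega\neq0}f(x+\omega\cdot h).
\]
If $\omega_i=1$ then $x+\omega\cdot h=\omega\cdot(h+xe_i)$, so $\mathcal D_R$ is basic. Hence
\begin{equation}\label{uniform}
\E(f\mid\mathcal Z)=0\quad\Longrightarrow\quad\langle f;R^{(s)}\rangle\approx0\text{ for all }s.
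\end{equation}

\emph{Concatenation.} The ideals that arise below need not be open. We deal with them by a special case of the concatenation theorems of Tao and Ziegler \cite{tz}. We include a proof, using a Cauchy--Schwarz argument of Kravitz, Kuca and Leng \cite{kkl}.

\begin{lemma}\label{concat}
Let $H$ be an internal random ideal such that $H+H'$ is almost surely open, where $H'$ is an independent copy of $H$. For each $s\geq1$ there is $d$ such that every internal $f:R\to[-1,1]$ with $\langle f;R^{(d)}\rangle\approx0$ satisfies $\E_H\langle f;H^{(s)}\rangle\approx0$.
\end{lemma}

\begin{proof}
By Cauchy--Schwarz,
\[
\big(\E_H\langle f;H^{(s)}\rangle\big)^2\leq\E_{H,H'}\E_x\mathcal D_H(x)\mathcal D_{H'}(x).
\]
If $s=1$, the inner average is the sum of $|\hat f|^2$ over the characters trivial on $H+H'$. This is at most $|R/(H+H')|\langle f;R^{(2)}\rangle^{1/2}$, so $d=2$ will do.

Let $s\geq2$. Expand the inner average using variables $h\in H^s$ and $h'\in H'^s$. For $2\leq i\leq s$ take further uniform variables $z_i\in H$ and $z_i'\in H'$, and let $z$ be the sum of all of them. Replace $x$ by $x+z$, $h_i$ by $h_i-z_i$ and $h_i'$ by $h_i'-z_i'$. Every factor other than $f(x+z+h_1)f(x+z+h_1')$ is now independent of one of the new variables. Applying \eqref{box} in those variables, and then Jensen's inequality, gives
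\[
\big|\E_x\mathcal D_H\mathcal D_{H'}\big|^{2^{2s-2}}\leq\E_{h\in H+H'}\langle\Delta_hf;H^{(s-1)},H'^{(s-1)}\rangle\leq|R/(H+H')|\,\langle f;R,H^{(s-1)},H'^{(s-1)}\rangle.
\]
The index is almost surely finite, so it suffices to show that $\E_{H,H'}\langle f;R,H^{(s-1)},H'^{(s-1)}\rangle\approx0$.

Suppose that $e$ works for $s-1$, and put $d=2e+1$. For almost every $h\in R^{e+1}$ we have $\langle\Delta_hf;R^{(e)}\rangle\approx0$, so the inductive hypothesis gives $\E_H\langle f;R^{(e+1)},H^{(s-1)}\rangle\approx0$. This says that $\langle\Delta_hf;R^{(e)}\rangle\approx0$ for almost every choice of $H$ and $h\in R\times H^{s-1}$. A second use of the inductive hypothesis finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{gvn}]
We first remove the products, extending the substitution $(x,y)\mapsto(x/u,uy)$ used in \cite{gs}. The function $\x\mapsto g_S(x_S)$ is invariant under the group $\{u\in U^k:u_S=1\}$, acting by coordinatewise multiplication. Apply \eqref{box} with these $m=2^k-1$ groups, writing $\mathbf u$ for a tuple consisting of a uniform element of each. We obtain
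\begin{equation}\label{linear}
|T(f,g)|^{2^m}\leq\E_{\mathbf u}\E_{\x}\prod_{\omega\in\{0,1\}^m}\prod_{|S|\geq2}f_S(\ell_{\omega,S}(\x)),\qquad\ell_{\omega,S}(\x):=\sum_{i\in S}u_i^\omega x_i,
\end{equation}
where $u_i^\omega$ is the $i$th coordinate of $u^\omega$. Put $\ell_0:=\ell_{0,S_0}$, fix distinct $i,j\in S_0$, and let
\[
H:=\prod_{\omega\neq0}\big(1-u_i^\omega/u_j^\omega\big)\cdot R.
\]

For each $(\omega,S)\neq(0,S_0)$ the ideal $\ell_0(\ker\ell_{\omega,S})$ contains $H$. If $S=S_0$, use the vector $e_i-(u_i^\omega/u_j^\omega)e_j$. If $S\supsetneq S_0$, use the same vector with $j$ replaced by an element of $S\setminus S_0$. Otherwise use $e_{i'}$ with $i'\in S_0\setminus S$. Thus $\ell_0$ maps the group $\ker\ell_{\omega,S}\cap\ell_0^{-1}(H)$ onto $H$. Let $s$ be the number of these groups. Applying \eqref{box} to them bounds the average over $\x$ in \eqref{linear} by $\langle f_{S_0};H^{(s)}\rangle^{1/2^s}$.

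The homomorphism $u\mapsto u_i/u_j$ maps $\{u:u_S=1\}$ onto $U$, except when $S=\{i,j\}$, in which case its image is the group of squares. So each factor in the generator of $H$ is distributed as $1-w$ or as $(1-w)(1+w)$, with $w$ uniform in $U$. Since $\mu(U)>0$, the ideals $(1\pm w,1\pm w')$ are almost surely open for independent $w,w'$. By \eqref{coprime}, $H+H'$ is almost surely open. The proposition now follows from \eqref{uniform} and Lemma \ref{concat}.
\end{proof}

\section{Structure of the main argument}\label{sec4}

Following Alweiss \cite{alweiss}, we look for sequences in which the colour of a sum of products is that of its leading term. Given a colouring $\chi$ of a ring $R$, call $\y\in R^n$ \emph{focused} if
\[
\chi(y_{I_1}+\dots+y_{I_l})=\chi(y_{I_1})
\]
for all non-empty $I_1<\dots<I_l$ in $[n]$. The products are then handled by the finite unions theorem, which follows from Hindman's theorem \cite{hindman74} by compactness.

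\begin{theorem}[Finite unions]\label{fu}
For all $r,k$ there is $n$ such that, for any $r$-colouring of the non-empty subsets of $[n]$, there are non-empty $I_1<\dots<I_k$ all of whose non-empty unions have the same colour.
\end{theorem}

Apply this to the colouring $I\mapsto\chi(y_I)$. If $\y$ is focused, then $(y_{I_1},\dots,y_{I_k})$ is monochromatic.

We build focused sequences one term at a time. A \emph{form} is a polynomial
\[
\psi(\y,t)=y_{I_1}+\dots+y_{I_l}+y_Kt,\qquad I_1<\dots<I_l<K\text{ in }[n],
\]
where $l\geq1$ and only $K$ may be empty. We write it as $\psi=y_I+v+y_Kt$ with $I=I_1$, so that $v$ and $y_K$ involve only indices greater than $\max I$. We say that $t$ is a \emph{return} for $\y$ if $\chi(\psi(\y,t))=\chi(\psi(\y,0))$ for every form $\psi$. If $\y$ is focused and $t$ is a return for $\y$, then $(\y,t)$ is focused.

There are three ingredients. The first two deal with small residue fields and the third with large ones.

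\emph{Recurrence lemma.} This finds many returns among the multiples of $y_1\cdots y_n$.

\begin{proposition}[Recurrence lemma]\label{recurrence}
Let $\chi$ be an internal finite colouring of a planar limit ring $R$, and let $E\subset R^n$ be internal with $\mu(E)>0$. For independent uniform $\y\in R^n$ and $s\in R$,
\[
\P\big(\y\in E\text{ and }y_{[n]}s\text{ is a return for }\y\big)\not\approx0.
\]
\end{proposition}

\emph{Transference lemma.} The multiples of $y_{[n]}$ may form a null set. However, basic functions do not notice if we thicken this set by an ideal of infinite index that lies inside every open ideal.

\begin{proposition}[Transference lemma]\label{transference}
Let $R$ be a planar limit ring and let $\fj$ be an internal ideal contained in every open ideal. Let $E\subset R^n$ be internal, let $F_1,\dots,F_l$ be basic, and let $P_1,\dots,P_l\in\Z[\y,t]$. Then
\[
\E_{\y}1_E(\y)\E_{t\in y_{[n]}R}\prod_iF_i(P_i(\y,t))\approx\E_{\y}1_E(\y)\E_{t\in y_{[n]}R+\fj}\prod_iF_i(P_i(\y,t)).
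\]
\end{proposition}

\emph{Sampling lemma.} When all residue fields are large, a bounded random set of tuples serves for every colouring at once.

\begin{proposition}[Sampling lemma]\label{sampling}
For all $r,k$ there is $L$ with the following property. If every residue field of a finite ring $R$ has more than $L$ elements, then there is a random set $\mathcal X\subset R^k$ with $|\mathcal X|\leq L$ such that
\begin{enumerate}
\item $\P(\x\in\mathcal X)\leq L|R|^{-k}$ for every $\x\in R^k$;
\item with probability at least $\delta(R)^L$, every $r$-colouring of $R$ makes some tuple of $\mathcal X$ monochromatic.
\end{enumerate}
\end{proposition}

We first combine the recurrence and transference lemmas.

\begin{lemma}\label{focused}
Let $R$ be a planar limit ring, and let $\chi$ be an internal finite colouring which agrees almost everywhere with a $\mathcal Z$-measurable one. Then for every $n$ the focused $\y\in R^n$ have positive measure.
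\end{lemma}

\begin{proof}
This is trivial for $n=1$. Assume it for $n$. There is then an internal set $E$ of focused sequences, of positive measure, on which $\chi(\psi(\y,0))$ is constant for each form $\psi$. Let $A_\psi$ be the corresponding colour class, and put
\[
\Gamma:=\{(\y,t):\y\in E\text{ and }\psi(\y,t)\in A_\psi\text{ for every form }\psi\}.
\]
Every element of $\Gamma$ is focused. Suppose for a contradiction that the density $\gamma$ of $\Gamma$ is infinitesimal. Then $|R/J^m|\gamma\leq1/m$ for every standard $m$, and so by overspill for some infinite $m$. For this $m$, the ideal $\fj:=J^m$ lies in every open ideal, and $|R/\fj|\gamma\approx0$.

Take $\y\in R^n$, $s\in R$ and $e\in\fj$ uniformly and independently, and put $t_0:=y_{[n]}s$ and $t_1:=t_0+e$. The recurrence lemma gives $\P((\y,t_0)\in\Gamma)\not\approx0$, whereas $\P((\y,t_1)\in\Gamma)\leq|R/\fj|\gamma\approx0$.

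For a form $\psi=y_I+v+y_Kt$ we have
\[
\psi(\y,t_0)=y_I\big(1+y_Ky_{[n]\setminus I}\,s\big)+v,\qquad\psi(\y,t_1)=\psi(\y,t_0)+y_Ke.
\]
Both variables are non-singular by Lemma \ref{nonsing}(ii). We may therefore replace each $1_{A_\psi}$ by a linear combination of basic functions, bounded by $2$, while changing both probabilities by an arbitrarily small amount. After this replacement the two averages differ by an infinitesimal, by the transference lemma. This is a contradiction.
\end{proof}

\begin{proposition}\label{limit}
For any internal finite colouring $\chi$ of a planar limit ring $R$, and any $k$, the monochromatic tuples have positive measure in $R^k$.
\end{proposition}

\begin{proof}
Let $A_1,\dots,A_r$ be the colour classes and put $F_i:=\E(1_{A_i}\mid\mathcal Z)$. Then $F_i>0$ almost everywhere on $A_i$. Let $\chi^*$ be an internal colouring which agrees almost everywhere with $x\mapsto\{i:F_i(x)>0\}$.

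Take $n$ from Theorem \ref{fu}. By Lemma \ref{focused}, the $\y\in R^n$ that are focused for $\chi^*$ have positive measure. For each of them apply Theorem \ref{fu} to $I\mapsto\chi(y_I)$. By the pigeonhole principle there are a colour $i$ and sets $I_1<\dots<I_k$ such that, for a positive measure of $\y$, the tuple $\x=(y_{I_1},\dots,y_{I_k})$ satisfies
\begin{equation}\label{good}
x_S\in A_i\quad\text{and}\quad\chi^*(x_S^+)=\chi^*(x_{\min S})\qquad\text{for all }\emptyset\neq S\subset[k].
\end{equation}
For uniform $\y$ this tuple is non-singular, by Lemma \ref{nonsing}(i). So \eqref{good} holds on a subset of $R^k$ of positive measure. At almost every point of this subset we have $F_i(x_{\min S})>0$, and hence $F_i(x_S^+)>0$, for all $S$. Therefore
\[
\int\prod_{|S|\geq2}F_i(x_S^+)\prod_{|S|\geq1}1_{A_i}(x_S)\,d\mu(\x)>0.
\]
By Proposition \ref{gvn}, applied to an internal version of $1_{A_i}-F_i$, we may replace the copies of $F_i$ by $1_{A_i}$ one at a time without changing the integral.
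\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\textup{(i)}]
Take $L$ from the sampling lemma, and put $r':=r^{2^{k+1}L}$. The number
\[
c':=\inf_{R\in\mathcal R}m_{r',k}(R_{\leq L})
\]
is positive, since otherwise an ultraproduct of colourings would contradict Proposition \ref{limit}.

Let $\chi$ be an $r$-colouring of $R\in\mathcal R$. Write $R=R'\times R''$ with $R'=R_{\leq L}$, and apply the sampling lemma to $R''$. For $\x''\in(R'')^k$, let $\rho(\x'')$ be the proportion of $\x'\in(R')^k$ for which $(\x',\x'')\in R^k$ is monochromatic.

Suppose that $\mathcal X$ has the property in (2). Let $Y$ be the set of subset sums and products of its tuples, so $|Y|\leq2^{k+1}L$. Colour $z\in R'$ by the vector $(\chi(z,y))_{y\in Y}$. At least a proportion $c'$ of the $\x'$ are monochromatic for this colouring. The colour of such an $\x'$ is itself an $r$-colouring of $Y$, which we extend arbitrarily to $R''$. It makes some $\x''\in\mathcal X$ monochromatic, and then $(\x',\x'')$ is monochromatic for $\chi$. Hence $\sum_{\x''\in\mathcal X}\rho(\x'')\geq c'$.

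Taking expectations over $\mathcal X$ and using (1) and (2), we get
\[
L\,\E_{\x''}\rho(\x'')\geq c'\delta(R'')^L\geq c'\delta(R)^L.
\]
This is the result, with $c=c'/L$ and $C=L$.
\end{proof}

\section{Proof of the transference lemma}\label{sec5}

As in the transference principle of Green and Tao \cite{gt}, we remove the bounded functions by Cauchy--Schwarz and are left with correlations of a sparse measure. Here those correlations are governed by the Chinese remainder theorem. They are finite almost everywhere but need not be integrable, so we truncate after each step.

For an internal ideal $\fa$ put $\nu_\fa:=|R/\fa|1_\fa$. Write $G:=R^n\times R$, with elements $z=(\y,t)$, and define
\[
\kappa(\y,t):=\nu_{y_{[n]}R}(t)-\nu_{y_{[n]}R+\fj}(t).
\]

\begin{lemma}\label{crt}
Let $d\geq0$. For almost every $(\y,\mathbf b_1,\dots,\mathbf b_d)\in(R^n)^{d+1}$ there is a finite $C$ such that, for all $c_1,\dots,c_d\in R$, the tuple $\theta=((\mathbf b_i,c_i))_{i\leq d}\in G^d$ satisfies
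\[
\E_t\Delta_\theta\kappa(\y,t)=0\qquad\text{and}\qquad\E_t|\Delta_\theta\kappa(\y,t)|\leq C.
\]
\end{lemma}

\begin{proof}
The $N=2^d$ vectors $\y+\omega\cdot\mathbf b$ are uniform and pairwise independent. Let $\fa_1,\dots,\fa_N$ be the principal ideals generated by the products of their coordinates. Put $\fb_i:=\fa_{i+1}\cdots\fa_N$, with $\fb_N=R$. By \eqref{coprime}, almost surely every $\fa_i+\fb_i$ is open, and so contains $\fj$.

As a function of $t$ we have $\Delta_\theta\kappa=\kappa_1\cdots\kappa_N$, where $\kappa_i$ is a translate of $\nu_{\fa_i}-\nu_{\fa_i+\fj}$. The product $\kappa_{i+1}\cdots\kappa_N$ is constant on cosets of $\fb_i$. Averaging either $\nu_{\fa_i}$ or $\nu_{\fa_i+\fj}$ over these cosets gives $\nu_{\fa_i+\fb_i}$. So on each coset $\kappa_i$ has mean zero, and $|\kappa_i|$ has mean at most $2|R/(\fa_i+\fb_i)|$. The first claim follows by taking $i=1$, and the second by taking $i=1,\dots,N$ in turn.
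\end{proof}

A \emph{kernel of order $d$} is a function on $G^d\times G$ of the form
\[
\Psi(\theta,z)=W(\theta,\y)\,\Delta_\theta\kappa(z),
\]
where $W$ is internal and $\{0,1\}$-valued, such that $\E_t|\Psi(\theta,\y,t)|\leq C_0$ for some finite $C_0$ and all $\theta,\y$.

\begin{lemma}\label{truncate}
Let $\Psi$ be a kernel of order $d$ and let $\eps>0$. There is a kernel $\Psi'$ of order $d+1$ with
\[
\E_{\theta,a,z}\big|\Psi(\theta,z)\Psi(\theta,z+a)-\Psi'((\theta,a),z)\big|\leq\eps.
\]
\end{lemma}

\begin{proof}
Write $a=(\mathbf b,c)$, so that
\[
\Psi(\theta,z)\Psi(\theta,z+a)=W(\theta,\y)W(\theta,\y+\mathbf b)\,\Delta_{(\theta,a)}\kappa(z).
\]
Let $\Omega_C$ be the internal set of $(\theta,\y,\mathbf b)$ such that $\E_t|\Delta_{(\theta,a)}\kappa(\y,t)|\leq C$ for all $c$. Multiplying the product above by $1_{\Omega_C}$ gives a kernel $\Psi'$. For any fixed $(\theta,\y,\mathbf b)$,
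\[
\E_{t,c}|\Psi(\theta,\y,t)\Psi(\theta,\y+\mathbf b,t+c)|\leq C_0^2.
\]
So the error is at most $C_0^2$ times the density of the complement of $\Omega_C$. By Lemma \ref{crt}, this is at most $\eps$ for large $C$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{transference}]
We show that
\begin{equation}\label{pet}
\E_{\theta\in G^d}\E_{h\in R^m}\E_{z\in G}\Psi(\theta,z)\prod_jf_j(h+p_j(\theta,z))\approx0
\end{equation}
for every kernel $\Psi$ of any order $d$, every finite family of internal $f_j:R^m\to[-1,1]$, and all polynomial maps $p_j\in\Z[\theta,z]^m$. The proposition is the case $d=0$, $\Psi=1_E(\y)\kappa$, once the basic functions are written out.

We use Bergelson's PET induction \cite{pet}. Degrees and leading homogeneous parts refer to the variables $z$, with the $p_j$ regarded as formal polynomials. For $e\geq1$ let $w_e$ be the number of distinct leading parts among the $p_j$ of degree $e$. We compare two sequences $(w_e)$ at the largest $e$ where they differ. This is a well-ordering, and we induct on it.

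If no $p_j$ depends on $z$, then the left side of \eqref{pet} is at most $\E_{\theta,\y}|\E_t\Psi|$ in modulus. The function $\E_t\Psi$ is bounded, and it vanishes almost everywhere by Lemma \ref{crt}, so we are done.

Otherwise let $p_1$ have the least positive degree $e$. Apply Cauchy--Schwarz in $(\theta,h)$, discarding the factors whose polynomial does not depend on $z$. Then replace $h$ by $h-p_1(\theta,z)$. The square of the left side of \eqref{pet} is at most
\[
\E_{\theta,a,h,z}\Psi(\theta,z)\Psi(\theta,z+a)\prod_jf_j\big(h+p_j(\theta,z)-p_1(\theta,z)\big)f_j\big(h+p_j(\theta,z+a)-p_1(\theta,z)\big),
\]
where $j$ runs over the remaining factors. The polynomials $p_j(\theta,z+a)$ and $p_j(\theta,z)$ have the same leading part. So in the new family $w_e$ has dropped by one, and $w_{e'}$ is unchanged for $e'>e$. By Lemma \ref{truncate} and the inductive hypothesis, the last average is at most $2\eps$ for every $\eps>0$. This proves \eqref{pet}.
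\end{proof}

\section{Some results in Ramsey theory}\label{sec6}

Here we prove the recurrence and sampling lemmas. Both rest on the multidimensional density Hales--Jewett theorem of Furstenberg and Katznelson \cite{fk}; see also \cite{polymath}. Its use for sums and products, with ratios of earlier variables as multipliers, goes back to Bowen and Sabok \cite{bs}, who apply it through a theorem of Bergelson and Glasscock \cite{bg}.

\begin{theorem}[Furstenberg--Katznelson]\label{dhj}
For all $l,N$ and $\beta>0$ there is $M$ such that every subset of $[l]^M$ of density at least $\beta$ contains an $N$-dimensional subspace. That is, for some disjoint non-empty $W_1,\dots,W_N\subset[M]$, it contains all words that are constant on each $W_i$ and agree with a fixed word elsewhere.
\end{theorem}

A \emph{condensation} of $\sigma\in R^M$ is a tuple $(\sigma^+_{W_1},\dots,\sigma^+_{W_N})$ with the $W_i$ disjoint and non-empty. For $\Lambda\subset R$ put $\Lambda\cdot\sigma:=\{\sum_a\lambda_a\sigma_a:\lambda_a\in\Lambda\}$. A random element $w$ of $R$ is \emph{$\eta$-invariant} under a set $D$ if $|\P(w+d\in B)-\P(w\in B)|\leq\eta$ for all $d\in D$ and $B\subset R$.

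\begin{lemma}\label{one}
For all $r,l,N$ and $\eps>0$ there is $M$ with the following property. Let $\chi$ be an $r$-colouring of a finite ring $R$, let $0\in\Lambda\subset R$ with $|\Lambda|\leq l$, and let $\sigma\in R^M$. Suppose that $w$ is $(\eps/2r)$-invariant under $\Lambda\cdot\sigma$. Then with probability at least $1-\eps$ there is a condensation $\tau\in R^N$ of $\sigma$ such that $\chi(w+\lambda s)=\chi(w)$ for all $\lambda\in\Lambda$ and $s\in\FS(\tau)$.
\end{lemma}

\begin{proof}
Take $M$ from Theorem \ref{dhj} with $\beta=\eps/2r$. If the conclusion fails, there is a monochromatic set $B$ with $\P(w\in B)\geq\eps/r$, no element of which admits such a $\tau$. List $\Lambda$ as $\lambda_1=0,\lambda_2,\dots,\lambda_l$, allowing repetition. For $\xi\in[l]^M$ put $d_\xi:=\sum_a\lambda_{\xi_a}\sigma_a$. Then $\P(w+d_\xi\in B)\geq\beta$ for every $\xi$. So for some $w_0$ the set $\{\xi:w_0+d_\xi\in B\}$ has density at least $\beta$, and hence contains an $N$-dimensional subspace.

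Let $\xi$ be the word of this subspace that equals $1$ on every $W_i$. Put $w_1:=w_0+d_\xi$ and $\tau_i:=\sigma^+_{W_i}$. Then $w_1+\lambda s\in B$ for all $\lambda\in\Lambda$ and $s\in\FS(\tau)$. Thus $w_1$ is an element of $B$ that admits $\tau$, a contradiction.
\end{proof}

\begin{lemma}\label{many}
For all $n,r,l$ and $\eps>0$ there are $M$ and $\eta>0$ with the following property. Let $w_1,\dots,w_n$ be independent random elements of a finite ring $R$, and let $\sigma\in R^M$. For each $i$ let $\chi_i$ be an $r$-colouring of $R$, and $\Lambda_i\ni0$ a set of at most $l$ elements, both determined by $w_{i+1},\dots,w_n$. Suppose that, for each possible value of $\Lambda_i$, the variable $w_i$ is $\eta$-invariant under $\Lambda_i\cdot\sigma$. Then with probability at least $1-\eps$ there is $s\in\FS(\sigma)$ such that
\[
\chi_i(w_i+\lambda s)=\chi_i(w_i)\qquad\text{for all }i\in[n]\text{ and }\lambda\in\Lambda_i.
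\]
\end{lemma}

\begin{proof}
Put $M_0:=1$, and let $M_i$ be given by Lemma \ref{one} with $N=M_{i-1}$ and error $\eps/n$. Take $M:=M_n$ and $\eta:=\eps/2rn$. Starting from $\tau^{(n)}:=\sigma$, reveal $w_n,\dots,w_1$ in that order. Just before $w_i$ is revealed we know $\chi_i$, $\Lambda_i$ and a condensation $\tau^{(i)}\in R^{M_i}$ of $\sigma$. Since $0\in\Lambda_i$, we have $\Lambda_i\cdot\tau^{(i)}\subset\Lambda_i\cdot\sigma$. So with conditional probability at least $1-\eps/n$, Lemma \ref{one} supplies a condensation $\tau^{(i-1)}$ of $\tau^{(i)}$ all of whose finite sums work for the index $i$. The single entry of $\tau^{(0)}$ lies in every $\FS(\tau^{(i)})$, and we take it as $s$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{recurrence}]
Take $\mathbf a,\mathbf w\in R^n$ and $\sigma\in R^M$ uniformly and independently, and put $y_i:=a_iw_i$. The event that $\mathbf w\in U^n$ and $\y\in E$ has measure $3\eps:=\mu(U)^n\mu(E)>0$.

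Condition on $\mathbf a$ and $\sigma$. With $\psi=y_I+v+y_Kt$ ranging over the forms with $\min I=i$, define
\[
\chi_i(w):=\big(\chi(a_iw\,y_{I\setminus\{i\}}+v)\big)_\psi,\qquad\lambda_\psi:=\frac{y_K\,a_{[n]\setminus I}}{w_{I\setminus\{i\}}}.
\]
Let $\Lambda_i$ consist of $0$ and the $\lambda_\psi$ if $w_{i+1},\dots,w_n$ are units, and of $0$ alone otherwise. These data are determined by $w_{i+1},\dots,w_n$, and for $\mathbf w\in U^n$ we have
\[
a_i(w_i+\lambda_\psi s)\,y_{I\setminus\{i\}}+v=\psi(\y,a_{[n]}s).
\]
Apply Lemma \ref{many}, with $M$ as it requires. With probability at least $\eps$, we have $\mathbf w\in U^n$, $\y\in E$, and $a_{[n]}\sigma_\alpha^+$ is a return for $\y$ for some non-empty $\alpha\subset[M]$. For some fixed $\alpha$ this has probability at least $2^{-M}\eps$. Conditionally on $\mathbf w\in U^n$, the pair $(\y,a_{[n]}\sigma^+_\alpha)$ is distributed as the pair $(\y,y_{[n]}s)$ in the proposition, so we are done.
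\end{proof}

For the sampling lemma we replace the uniform distribution by almost invariant distributions of bounded support.

\begin{proof}[Proof of Proposition \ref{sampling}]
Take $n$ from Theorem \ref{fu}, and let $l$ exceed the number of forms in $n$ variables. Put $\eps_1:=1$. Given $\eps_j$, let $M_j$ and $\eta_j$ come from Lemma \ref{many} with parameters $j,r^l,l,\eps_j/2$, and put $\eps_{j+1}:=2^{-M_j-1}\eps_j$. Fix integers $M\geq\max_{j\leq n}M_j$ and $Q\geq\max_{j\leq n}\eta_j^{-1}$.

\emph{The construction.} We define lists $Y_n,\dots,Y_1$ in that order. Lists may have repeated entries, and their index sets will depend only on $r$ and $k$. Suppose that $Y_{i+1},\dots,Y_n$ have been defined and consist of units. Let $D_i$ list all sums of at most $M$ terms of the shape $\prod_{j>i}y_j^{e_j}$, with $y_j\in Y_j$ and $e_j\in\{-1,0,1\}$. Let $P_i$ list the sums $\sum_{d\in D_i}m_dd$ with $m_d\in[Q]$. A uniformly chosen entry of $P_i$ is $Q^{-1}$-invariant under $D_i$. Now choose $t_{i,1},\dots,t_{i,M}\in R$ uniformly and independently, and let $Y_i$ list the elements
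\[
\sum_{a\in\alpha}(t_{i,a}+p_a),\qquad\emptyset\neq\alpha\subset[M],\quad p_a\in P_i.
\]
If some entry of $Y_i$ is not a unit, the construction fails and we put $\mathcal X:=\emptyset$. If it never fails, let $\mathcal X$ consist of all $(y_{I_1},\dots,y_{I_k})$ with $\y\in Y_1\times\dots\times Y_n$ and non-empty $I_1<\dots<I_k$. Then $|\mathcal X|=O_{r,k}(1)$.

\emph{Property (1).} Given the earlier stages, each entry of $Y_i$ is uniform in $R$. Fix a position in each list $Y_i$, and fix $I_1,\dots,I_k$. At stage $i=\min I_h$ the product $y_{I_h\setminus\{i\}}$ is a known unit, so $y_{I_h}=x_h$ has conditional probability $1/|R|$. A union bound gives $\P(\x\in\mathcal X)=O_{r,k}(|R|^{-k})$.

\emph{Property (2).} Let $B$ bound the lengths of the $Y_i$, and take $L\geq2Bn$. The residues of the $t_{i,a}$ modulo distinct maximal ideals are independent. So each stage succeeds with conditional probability at least
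\[
\prod_\fm\Big(1-\frac{B}{|R/\fm|}\Big)\geq\prod_\fm\Big(1-\frac1{|R/\fm|}\Big)^{2B}=\delta(R)^{2B},
\]
and the whole construction succeeds with probability at least $\delta(R)^L$.

Fix a successful outcome and an $r$-colouring $\chi$. By Theorem \ref{fu}, it remains to find a focused $\y\in Y_1\times\dots\times Y_n$. Let $\rho_{i,a}$ be independent uniform entries of $P_i$. We claim that for each $j\leq n$ there are non-empty $\alpha_1,\dots,\alpha_j\subset[M]$ such that, with $y_i:=\sum_{a\in\alpha_i}(t_{i,a}+\rho_{i,a})$, the sequence $(y_1,\dots,y_j)$ is focused with probability at least $\eps_j$.

This is trivial for $j=1$. Assume it for some $j<n$, and condition on $\sigma:=(t_{j+1,a}+\rho_{j+1,a})_{a\leq M_j}$. We apply Lemma \ref{many} with $w_i=y_i$ and
\[
\chi_i(w):=\big(\chi(w\,y_{I\setminus\{i\}}+v)\big)_\psi,\qquad\Lambda_i:=\{0\}\cup\{y_K/y_{I\setminus\{i\}}\}_\psi,
\]
where $\psi$ ranges over the forms in $y_1,\dots,y_j$ with $\min I=i$. The invariance hypothesis holds because $\Lambda_i\cdot\sigma\subset D_i$. So with probability at least $\eps_j/2$, the sequence $(y_1,\dots,y_j)$ is focused and has a return $\sigma_\alpha^+$. The most popular $\alpha$ serves as $\alpha_{j+1}$. This proves the claim, and its case $j=n$ proves the proposition for sufficiently large $L$.
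\end{proof}

\section{Colourings with few monochromatic quadruples}\label{sec7}

Both of our colourings exploit a small set that contains most of the relevant products. Note that $m_{r,k}\leq m_{r,2}\leq m_{2,2}$ for $r,k\geq2$.

\begin{proof}[Proof of Theorem \ref{main}\textup{(ii)}]
Let $\omega(z)$ be the number of maximal ideals containing $z$, and put $\sigma:=\sum_\fm|R/\fm|^{-1}$. For uniform $x$ and $y$, each of $\omega(x)$ and $\omega(xy)$ is a sum of independent indicator variables. Their means are $\sigma$ and at least $3\sigma/2$ respectively. Colour $z$ according to whether $\omega(z)>5\sigma/4$. A monochromatic pair has $\omega(x)>5\sigma/4$ or $\omega(xy)\leq5\sigma/4$. By Chernoff's inequality each event has probability at most $e^{-\sigma/48}$. Since $\delta(R)\geq e^{-2\sigma}$, this is at most $\delta(R)^{1/100}$.
\end{proof}

Now let $S$ be a local factor of a finite ring $R$, with maximal ideal $\fm$ and residue field of order $q$. Put $\Pi(S):=\{xy:x,y\in\fm\}$. Colour $S$ using the $q-1$ non-zero residue classes, the set $\Pi(S)$ and the set $\fm\setminus\Pi(S)$, and pull this colouring back to $R$. If $x,y,x+y\in S$ have the same colour then $x,y\in\fm$. If $xy$ has that colour too, then $x,y\in\Pi(S)$. Hence
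\begin{equation}\label{products}
m_{q+1,2}(R)\leq\big(|\Pi(S)|/|S|\big)^2.
\end{equation}
The threshold at dimension two comes from the following dichotomy.

\begin{lemma}\label{dichotomy}
Let $(A,\fm)$ be a complete Noetherian local ring with finite residue field, equipped with Haar probability measure.
\begin{enumerate}
\item[(i)] If $\dim A\leq2$, then $(x,y)$ has finite index for almost every pair $x,y$.
\item[(ii)] If $\dim A\geq3$, then $|\Pi(A/\fm^j)|/|A/\fm^j|\to0$ as $j\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A non-maximal prime ideal is closed and has infinite index, so it is null. Almost every $x$ therefore avoids the finitely many non-maximal minimal primes, and then $\dim A/(x)\leq1$. In the same way almost every $y$ avoids the non-maximal primes minimal over $(x)$, and then $A/(x,y)$ is finite.

(ii) The set $\Pi(A)$ is compact, so it is enough to show that it is null. Passing to a quotient, we may assume that $A$ is a domain. By Cohen's structure theorem \cite[Theorem 29.4]{matsumura}, $A$ is a finite module over a regular local subring $(B,\fn)$ of the same dimension. The $\fn$-adic order is a discrete valuation on $B$. Extend a multiple $e\cdot\operatorname{ord}_\fn$ of it to a $\Z$-valued valuation $v$ on the fraction field of $A$. We have $v\geq0$ on $A$ by integrality, and $v>0$ on $\fm$ because $\fn A$ contains a power of $\fm$.

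Put $V_n:=\{x\in A:v(x)\geq n\}$, which contains $\fm^n$, and $h(n):=\log|A/V_n|$. Since $B/\fn^j$ embeds in $A/V_{ej}$, we have $h(ej)\gg j^3$.

Fix $a,b\geq1$, and let $\Pi_{a,b}$ be the set of products $xy$ with $v(x)=a$ and $v(y)=b$. For $n>a+b$, the class of $xy$ modulo $V_n$ is determined by the pair $(x\bmod V_{n-b},\ y\bmod V_{n-a})$. Units act on these pairs by $(x,y)\mapsto(ux,u^{-1}y)$, preserving the product. We have $ux\equiv u'x$ modulo $V_{n-b}$ only if $u\equiv u'$ modulo $V_{n-a-b}$, so each orbit has at least $\frac12|A/V_{n-a-b}|$ elements. The measure of $\Pi_{a,b}$ is therefore at most
\[
2\exp\big(h(n-a)+h(n-b)-h(n-a-b)-h(n)\big).
\]
If this measure were positive, the second difference $h(n)-h(n-a)-h(n-b)+h(n-a-b)$ would be bounded above. That would give $h(n)=O(n^2)$, a contradiction. So each $\Pi_{a,b}$ is null, and hence so is $\Pi(A)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\textup{(iii)}]
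Suppose that planarity fails for some $L$. If the number of local factors of $R_{\leq L}$ is unbounded on $\mathcal R$, then $\inf_{\mathcal R}\delta=0$ and part (ii) applies. Otherwise there are $\eps>0$, $q\leq L$ and local factors $S_i$ of rings in $\mathcal R$, with residue fields of order $q$, such that
\begin{equation}\label{bad}
\P\big(|S_i/(x,y)|>i\big)\geq\eps.
\end{equation}
Let $(S,\fm)$ be a non-principal ultraproduct of the $S_i$. By \eqref{products} it suffices to show that $\Pi(S)$ is null. This is clear if the internal ideal $\fm^2$ has infinite index.

If not, then Nakayama's lemma in the $S_i$ shows that $\fm$ is finitely generated. So the rings $S/\fm^j$ are finite, and their inverse limit $A$ is a complete Noetherian local ring having these same quotients by the powers of its maximal ideal. Suppose that $\dim A\leq2$. By Lemma \ref{dichotomy}(i), for some $j$ we have $\fm^j\subset(x,y)+\fm^{j+1}$ with probability greater than $1-\eps/2$. By Nakayama's lemma again, this inclusion implies $\fm^j\subset(x,y)$, contradicting \eqref{bad}. Thus $\dim A\geq3$, and Lemma \ref{dichotomy}(ii) shows that $\Pi(S)$ is null.
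\end{proof}

\begin{proof}[Proof of Corollary \ref{dim}]
The maximal ideals of $\mathcal O$ have finite index, and only finitely many have index at most $L$. For any finite quotient $R$ of $\mathcal O$, the ring $R_{\leq L}$ is a quotient of the product of the completions of $\mathcal O$ at these finitely many ideals. If $\dim\mathcal O\leq2$, then Lemma \ref{dichotomy}(i) shows that the finite quotients form a planar family, and Theorem \ref{main}(i) applies.

If $\dim\mathcal O\geq3$, choose a maximal ideal $\fm$ of height at least $3$, and let $q$ be its index. Then $\delta(\mathcal O/\fm^j)\geq\frac12$, while $m_{q+1,2}(\mathcal O/\fm^j)\to0$ by \eqref{products} and Lemma \ref{dichotomy}(ii). The bounds for $\Z/N\Z$ are the case $\mathcal O=\Z$ together with Theorem \ref{main}(ii).
\end{proof}

\end{document}
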